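\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[A short proof of the jump inequalities]{A short proof of the jump inequalities for actions of groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong and weak type jump inequalities of Hong and Liu, for ball averages on spaces with annular decay and for actions of groups of polynomial growth. A random walk whose $k$-th step has size $4^k$ takes the place of the dyadic cubes, and one pointwise lemma handles both the martingale differences and the bad part of a Calder\'on--Zygmund decomposition. The proof allows the supremum over the jump size to be taken inside the norm, which also makes the transference to regular actions elementary.
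\end{abstract}
\maketitle

\section{Introduction}\label{S1}

\subsection{Background and main results}
Calder\'on \cite{Cal53} extended the pointwise ergodic theorems of Birkhoff and Wiener to averages over suitable doubling families in a group. By the work of Tessera \cite{Tes07} and Breuillard \cite{Bre14}, the full sequence of word balls in a group of polynomial growth is such a family. Following Bourgain \cite{Bou89} and Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW98}, one can quantify the convergence by counting jumps. For groups of polynomial growth this was done by Hong and Liu \cite[Theorems 1.1 and 1.2]{HL21}. Our purpose is to give a simpler proof of these two theorems.

Let $a=\{a_r:r\in\mathcal I\}$ be a family of complex numbers, where $\mathcal I\subseteq\mathbb R$. For $\lambda>0$, let $\cN_\lambda(a)$ be the supremum of all $J$ for which there are $t_0<\dots<t_J$ in $\mathcal I$ with $|a_{t_j}-a_{t_{j-1}}|>\lambda$ for $1\le j\le J$. With suprema over all $J\ge1$ and all $t_0<\dots<t_J$ in $\mathcal I$, set
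\[
V_q(a)=\sup\Big(\sum_{j=1}^J|a_{t_j}-a_{t_{j-1}}|^q\Big)^{1/q},\qquad
W(a)=\sup\frac1{\sqrt J}\sum_{j=1}^J|a_{t_j}-a_{t_{j-1}}|.
\]
Then $W$ is a seminorm, and
\begin{equation}\label{sandwich}
\sup_{\lambda>0}\lambda\sqrt{\cN_\lambda(a)}\le W(a)\le V_2(a).
\end{equation}

Let $(G,d)$ be a metric space with a measure $m$, and let $r_0>0$. Write $B(x,r)=\{y:d(x,y)\le r\}$ and $v(x,r)=m(B(x,r))$. We assume that $d$ is jointly measurable and that $0<v(x,r)<\infty$ for $r\ge r_0$. The only geometric hypothesis is the annular decay property: for some $K>0$ and $\epsilon\in(0,1]$,
\begin{equation}\label{decay}
v(x,r+s)-v(x,r)\le K\Big(\frac sr\Big)^\epsilon v(x,r),\qquad x\in G,\quad r_0\le s\le r.
\end{equation}
Consider the family $\bA'=\{A'_r:r\ge r_0\}$ of averages
\[
A'_rf(x)=\frac1{v(x,r)}\int_{B(x,r)}f\,dm.
\]

\begin{thm}\label{main1}
Suppose that \eqref{decay} holds.
\begin{enumerate}
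\item[(i)] For $1<p<\infty$ and $f\in L^p(G,m)$,
\[
\|W(\bA'f)\|_{p}\le c_p\|f\|_{p}.
\]
\item[(ii)] For $f\in L^1(G,m)$ and $\gamma>0$,
\[
m\big(\{W(\bA'f)>\gamma\}\big)\le\frac{c}{\gamma}\|f\|_{1}.
\]
\end{enumerate}
The constants depend only on $K$, $\epsilon$ and $p$. By \eqref{sandwich}, the same bounds hold for $\sup_{\lambda>0}\lambda\sqrt{\cN_\lambda(\bA'f)}$.
\end{thm}

This contains \cite[Theorem 1.1]{HL21}, where the supremum over $\lambda$ stands outside the norm. In that theorem \eqref{decay} is assumed for all $r>r_0$ and $0<s\le r$, which gives the case $r=r_0$ by right continuity. Geometric doubling at small scales is assumed there as well. It makes $(G,d)$ separable, so that $d$ is jointly measurable, and we have no other use for it. Requiring \eqref{decay} only for $s\ge r_0$ matters for word metrics, whose volume functions jump at the integers.

Now let $G$ be a locally compact group of polynomial growth, with a Haar measure $m$ and a compact symmetric generating set $V\ni e$. Such a group is unimodular. Let $d$ be the word metric and $B_r=B(e,r)=V^{\lfloor r\rfloor}$. Given an action $T$ of $G$ on $L^p(X,\mu)$, where $\mu$ is $\sigma$-finite, put
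\[
A_rf=\frac1{m(B_r)}\int_{B_r}T_gf\,dm(g),\qquad \bA=\{A_r:r=1,2,\dots\}.
\]
Here $m(V)>0$ is understood, so that $A_1$ is defined. The action is called \emph{regular} if there is $\Lambda<\infty$ such that
\begin{equation}\label{regular}
\big\|\sup_k|T_gf_k|\big\|_p\le\Lambda\big\|\sup_k|f_k|\big\|_p
\end{equation}
for all $g\in G$ and all finite families $(f_k)$ in $L^p(X,\mu)$.

\begin{thm}\label{main2}
Let $G$ and $\bA$ be as above.
\begin{enumerate}
\item[(i)] If $T_gf=f\circ\tau_{g^{-1}}$ for a measurable, measure-preserving action $\tau$ on $X$, then $f\mapsto W(\bA f)$ is of weak type $(1,1)$ and of strong type $(p,p)$ for every $1<p<\infty$.
\item[(ii)] If $1<p<\infty$ and $T$ is strongly continuous and regular on $L^p(X,\mu)$, then $\|W(\bA f)\|_p\le c_p\Lambda^2\|f\|_p$, with $c_p$ independent of $T$.
\end{enumerate}
The same bounds hold for $\sup_{\lambda>0}\lambda\sqrt{\cN_\lambda(\bA f)}$.
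\end{thm}

This contains \cite[Theorem 1.2]{HL21}. Hong and Liu go on to deduce upcrossing estimates with exponential decay from their theorem; we do not revisit that deduction.

\subsection{Methods and more results}
The established approach, developed in \cite{JKRW98,JRW03,JSW08}, compares the averages with a dyadic martingale. In \cite{HL21} this requires the cubes of Hyt\"onen and Kairema \cite{HK12} and a series of estimates for their boundaries. Two square functions are then each bounded three times: on $L^2$ by almost orthogonality, on $L^1$ by a non-doubling decomposition, and from $L^\infty$ to BMO. The closest other result that we know is due to Zorin-Kranich \cite{ZK20}. He proves sparse bounds for the jumps on Ahlfors regular spaces whose balls have small boundaries, using Christ's cubes \cite{Chr90} and their small boundary property. Recently Langowski, Mirek, Wright and Wr\'obel \cite{LMWW26} found a proof without martingales of $L^2$ jump inequalities for monotone sequences of positive operators; their method is not aimed at the weak type $(1,1)$ endpoint.

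We keep the martingale and discard the cubes. Start a random walk at $\xi_0$, choose $\xi_k$ uniformly in $B(\xi_{k-1},4^kr_0)$, and condition $f(\xi_0)$ on $\xi_k,\xi_{k+1},\dots$. Two walks started within $4^nr_0$ of each other can land on the same points at step $n+1$. As a result, all the scales above $4^nr_0$ are controlled by a single martingale difference (Lemma~\ref{walk}). These are the scales for which the dyadic proofs need boundary estimates for cubes. The smaller scales contribute only near the boundary of the ball, and a pointwise estimate (Lemma~\ref{key}) deals with them for all $p\ge2$ at once. The same estimate gives the weak type $(1,1)$ bound.

The martingale itself is handled by the following form of the jump inequality of Pisier and Xu \cite{PX88} and Bourgain \cite{Bou89}. We have not found this form in the literature, and we prove it in Section~\ref{S2}.

\begin{thm}\label{mart}
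If $2\le p<\infty$ and $M=(M_k)_{k=0}^N$ is a real martingale in $L^p$, then $\|W(M)\|_p\le c_p\|M_N\|_p$.
\end{thm}

Several ingredients are borrowed. The reverse martingale of a Markov chain is Rota's device \cite{Rot62}, which Mirek, Stein and Zorin-Kranich \cite{MSZ20} applied to jump inequalities for doubly stochastic operators. The gain from thin shells in the short variation, and the estimate of the bad part in $L^2$, come from \cite{JKRW98,JRW03}; see also \cite{ZK20}. The proof of Theorem~\ref{mart} combines the stopping times of \cite{PX88} with the expansion behind the pathwise quadratic variation of Bichteler \cite{Bic81} and Karandikar \cite{Kar95}. Comparing jump sizes with the running maximum appears in \cite{ZK20w}. Sections~\ref{S5} and~\ref{S6} contain known arguments, included for completeness.

We use without proof only the Hardy--Littlewood maximal theorem, Marcinkiewicz interpolation, the inequalities \eqref{BDG} of Doob and Burkholder--Davis--Gundy and, for Theorem~\ref{main2}, the volume estimate \eqref{growth}.

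Section~\ref{S2} contains the lemmas. Theorem~\ref{main1} is proved in Sections~\ref{S3} and~\ref{S4}, and Theorem~\ref{main2} in Sections~\ref{S5} and~\ref{S6}. Rescaling $d$, we take $r_0=1$ from now on. In Sections~\ref{S2}--\ref{S4}, the constants implied by $\lesssim$ depend only on $K$, $\epsilon$ and the Lebesgue exponent.

\section{Preliminaries and some technical lemmas}\label{S2}

Taking $s=r$ in \eqref{decay} gives $v(x,2r)\le(K+1)v(x,r)$ for $r\ge1$. Hence two balls that meet and have comparable radii, both at least $1$, have comparable measures. We refer to this as \emph{doubling}. By the usual Vitali covering argument, the maximal operator
\[
\cM f=\sup_{k\ge0}A'_{4^k}|f|
\]
is therefore of weak type $(1,1)$ and bounded on $L^q$ for $1<q\le\infty$. The shells $\Sigma(x,r,s)=\{y:|d(x,y)-r|\le s\}$ satisfy
\begin{equation}\label{shell}
m(\Sigma(x,r,s))\lesssim(s/r)^\epsilon v(x,r),\qquad r\ge1,\quad 1\le s\le8r.
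\end{equation}
For $s\le r/5$ this follows from \eqref{decay} with $(r-2s,3s)$ in place of $(r,s)$, and for $s>r/5$ from doubling. Note also that $r\mapsto A'_rf(x)$ is right continuous, so that $W(\bA'f)$ is measurable.

For a sequence $h=(h_k)_{k\ge1}$ of nonnegative functions, set
\[
S(h)=\Big(\sum_{k\ge1}\sum_{j\ge0}4^{-\epsilon j/4}A'_{4^{k+j}}(h_k^2)\Big)^{1/2}.
\]

\begin{lemma}\label{square}
For $2\le p<\infty$ we have $\|S(h)\|_p\lesssim\|(\sum_kh_k^2)^{1/2}\|_p$.
\end{lemma}

\begin{proof}
This is the duality argument of Fefferman and Stein \cite{FS71}. For $\psi,w\ge0$ and $r\ge1$, Fubini's theorem and doubling give $\int(A'_r\psi)w\,dm\lesssim\int\psi A'_rw\,dm$. Thus
\[
\int S(h)^2w\,dm\lesssim\int\sum_kh_k^2\,\cM w\,dm,
\]
and $\cM$ is bounded on $L^{(p/2)'}$.
\end{proof}

For $n\ge1$ and a family $a=\{a_r:r\ge1\}$, let
\[
I_n=[4^{n-1},4^n),\qquad [a]_n=\sup_{r\in I_n}|a_r|+V_2(a_r:r\in I_n).
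\]
An increasing sequence enters each $I_n$ at most once and leaves it at most once. Bounding each increment between different blocks by $|a_s-a_r|^2\le2|a_s|^2+2|a_r|^2$, we get
\begin{equation}\label{blocks}
V_2(a)^2\le4\sum_{n\ge1}[a]_n^2.
\end{equation}
If $b$ is integrable on balls and $r<s$ lie in $I_n$, then
\[
|A'_sb(x)-A'_rb(x)|\le\frac1{v(x,4^{n-1})}\int_{B(x,s)\setminus B(x,r)}|b|\,dm
+\Big(\frac1{v(x,r)}-\frac1{v(x,s)}\Big)\int_{B(x,4^n)}|b|\,dm.
\]
Both terms telescope. So the total variation of $A'_rb(x)$ over $I_n$, like its supremum, is $\lesssim A'_{4^n}|b|(x)$. Since $V_2(a)^2\le2V_1(a)\sup_r|a_r|$, it follows that
\begin{equation}\label{oneblock}
[\bA'b(x)]_n^2\lesssim A'_{4^n}|b|(x)\cdot\sup_{r\in I_n}|A'_rb(x)|\lesssim\big(A'_{4^n}|b|(x)\big)^2.
\end{equation}

\begin{definition}
Let $b$ and $h\ge0$ be integrable on balls. We say that $b$ \emph{cancels at scale $4^k$ with majorant $h$} if, for all $x\in G$ and $r\ge1$,
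\begin{equation}\label{cancel}
\int_{B(x,r)}|b|\,dm\le\int_{B(x,r+2\cdot4^k)}h\,dm,\qquad
\Big|\int_{B(x,r)}b\,dm\Big|\le\int_{\Sigma(x,r,2\cdot4^k)}h\,dm.
\end{equation}
\end{definition}

\begin{lemma}\label{key}
Suppose that $b_k$ cancels at scale $4^k$ with majorant $h_k$ for every $k\ge1$. Put
\begin{equation}\label{remainder}
R_r=\sum_{k=1}^nA'_rb_k\qquad\text{for }r\in I_n.
\end{equation}
Then $V_2(R_r(x):r\ge1)\lesssim S(h)(x)$ for every $x\in G$.
\end{lemma}

\begin{proof}
Let $k\le n$. For $r\le4^n$, all the sets in \eqref{cancel} lie in $B(x,4^{n+1})$. The Cauchy--Schwarz inequality, doubling and \eqref{shell} give
\[
A'_{4^n}|b_k|(x)\lesssim\big(A'_{4^{n+1}}(h_k^2)(x)\big)^{1/2},\qquad
\sup_{r\in I_n}|A'_rb_k(x)|\lesssim4^{-\epsilon(n-k)/2}\big(A'_{4^{n+1}}(h_k^2)(x)\big)^{1/2}.
\]
By the Cauchy--Schwarz inequality in $k$ and \eqref{oneblock},
\[
[R(x)]_n^2\lesssim\sum_{k=1}^n4^{\epsilon(n-k)/4}[\bA'b_k(x)]_n^2
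\lesssim\sum_{k=1}^n4^{-\epsilon(n-k)/4}A'_{4^{n+1}}(h_k^2)(x).
\]
Now sum over $n$ and use \eqref{blocks}.
\end{proof}

We turn to martingales. If $(Z_k)_{k=0}^N$ is a martingale with values in a separable Hilbert space, then
\begin{equation}\label{BDG}
\begin{aligned}
\big\|\max_k|Z_k|\big\|_q&\simeq\Big\|\Big(|Z_0|^2+\sum_{k=1}^N|Z_k-Z_{k-1}|^2\Big)^{1/2}\Big\|_q,&&1\le q<\infty,\\
\big\|\max_k|Z_k|\big\|_q&\lesssim\|Z_N\|_q,&&1<q<\infty,
\end{aligned}
\end{equation}
with constants depending only on $q$; see e.g.\ \cite{MR16}. Here and in Theorem~\ref{mart}, the measure need only be $\sigma$-finite on the smallest $\sigma$-algebra of the filtration. One sees this by splitting the space into sets of finite measure from that $\sigma$-algebra.

\begin{proof}[Proof of Theorem~\ref{mart}]
Write $D_k=M_k-M_{k-1}$, $M_k^*=\max_{j\le k}|M_j|$ and $Q=(\sum_{k=1}^ND_k^2)^{1/2}$. For $\lambda\in2^{\mathbb Z}$, put $Y_{-1}=0$ and
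\[
Y_k=\begin{cases}M_k&\text{if }|M_k-Y_{k-1}|>\lambda,\\ Y_{k-1}&\text{otherwise.}\end{cases}
\]
Then $|M_k-Y_k|\le\lambda$, and every nonzero step of $Y$ exceeds $\lambda$ in modulus. Set
\[
\eta^\lambda_k=(M_k-Y_k)\one_{\{M_k^*>\lambda\}},\qquad Z^\lambda=\sum_{k=1}^N\eta^\lambda_{k-1}D_k.
\]
The first nonzero step of $Y$, if there is one, occurs at the first time $\sigma$ with $|M_\sigma|>\lambda$. Its size is at most $M_N^*$, and $\eta_k^\lambda=0$ for $k\le\sigma$. For $k>\sigma$ we have $\eta^\lambda_{k-1}+D_k=\eta^\lambda_k+(Y_k-Y_{k-1})$, and one of the two terms on the right vanishes. Therefore
\[
(Y_k-Y_{k-1})^2=(\eta^\lambda_{k-1})^2-(\eta^\lambda_k)^2+D_k^2+2\eta^\lambda_{k-1}D_k,\qquad k>\sigma.
\]
Summing in $k$, we obtain a bound that does not depend on $\lambda$:
\[
\sum_{k=0}^N(Y_k-Y_{k-1})^2\le U^2:=(M_N^*)^2+Q^2+2\Big(\sum_{\nu\in2^{\mathbb Z}}|Z^{\nu}|^2\Big)^{1/2}.
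\]
Since $|\eta^\lambda_k|\le\lambda\one_{\{\lambda<M_N^*\}}$, the vector $(Z^\lambda)_\lambda$ is the final value of an $\ell^2$-valued martingale whose square function is at most $2M_N^*Q$. H\"older's inequality and \eqref{BDG}, with $q=p/2$ and $q=p$, give $\|U\|_p\lesssim\|M_N\|_p$.

Finally, for all $t_0<\dots<t_J$ and all $\lambda\in2^{\mathbb Z}$,
\[
\sum_{j=1}^J|M_{t_j}-M_{t_{j-1}}|\le2\lambda J+\sum_k|Y_k-Y_{k-1}|\le2\lambda J+U^2/\lambda.
\]
Where $U=0$, the martingale vanishes. Where $0<U<\infty$, choose $\lambda$ with $U/2<\lambda\sqrt J\le U$. This shows that $W(M)\le4U$.
\end{proof}

\section{Strong type $(p,p)$ estimates for $p\ge2$}\label{S3}

Let $2\le p<\infty$ and $f\in L^p(G,m)$. We may assume that $f$ is real. By monotone convergence it suffices to treat the radii $1\le r<4^N$, with bounds independent of $N$.

Let $\PP_x$ be the law of the Markov chain $(\xi_0,\dots,\xi_{N+1})$ which starts at $\xi_0=x$ and in which $\xi_k$ is drawn from the normalized restriction of $m$ to $B(\xi_{k-1},4^k)$. Put $\PP=\int_G\PP_x\,dm(x)$, and write $\E_x$ and $\E$ for the corresponding integrals. Almost surely,
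\begin{equation}\label{range}
d(\xi_0,\xi_k)\le\tfrac43\cdot4^k.
\end{equation}
In particular $\PP(\xi_k\in B)<\infty$ for every ball $B$, so $\PP$ is $\sigma$-finite on each of the decreasing $\sigma$-algebras $\cF_k=\sigma(\xi_k,\dots,\xi_{N+1})$. Consider the reverse martingale and its differences,
\[
M_k=\E[f(\xi_0)\mid\cF_k],\qquad D_k=M_{k-1}-M_k.
\]
The past and the future of the chain are conditionally independent given $\xi_k$. Hence we may take $M_k=u_k(\xi_k)$ for some measurable functions $u_k$, with $u_0=f$. For $1\le k\le N+1$, define
\[
f_k(x)=\E_xM_k,\qquad b_k(x)=\E_xD_k,\qquad h_k(x)=\E_x|D_k|,
\]
and let $b_k=h_k=0$ for larger $k$. By Jensen's inequality, $\Phi\mapsto(x\mapsto\E_x\Phi)$ is a contraction from $L^p(\PP)$ to $L^p(m)$. So these functions are defined outside a null set, which we disregard, and they belong to $L^p(m)$. They satisfy
\begin{equation}\label{telescope}
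f=f_n+\sum_{k=1}^nb_k,\qquad 1\le n\le N.
\end{equation}
Since $W$ and the $\ell^2$ norm are seminorms,
\[
W(f_n(x):1\le n\le N)\le\E_xW(M),\qquad
\Big(\sum_kh_k(x)^2\Big)^{1/2}\le\E_x\Big(\sum_kD_k^2\Big)^{1/2}.
\]
Reversing time does not change $W$. Thus Theorem~\ref{mart} and \eqref{BDG} yield
\begin{equation}\label{frommart}
\|W(f_n:1\le n\le N)\|_p+\Big\|\Big(\sum_kh_k^2\Big)^{1/2}\Big\|_p\lesssim\|f(\xi_0)\|_{L^p(\PP)}=\|f\|_p.
\end{equation}

\begin{lemma}\label{walk}
The functions defined above have the following properties.
\begin{enumerate}
\item[(i)] $b_k$ cancels at scale $4^k$ with majorant $h_k$.
\item[(ii)] If $1\le n\le N$ and $d(x,y)\le4^n$, then $|f_n(x)-f_n(y)|\lesssim h_{n+1}(x)+h_{n+1}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first condition in \eqref{cancel} holds because $|b_k|\le h_k$. Let $B=B(x,r)$. Since $\E[D_k\mid\cF_k]=0$,
\[
\int_Bb_k\,dm=\E\big[D_k\one_B(\xi_0)\big]=\E\big[D_k\big(\one_B(\xi_0)-\one_B(\xi_k)\big)\big].
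\]
By \eqref{range}, the two indicators agree unless $\xi_0\in\Sigma(x,r,2\cdot4^k)$. This gives the second condition.

(ii) Let $B=B(x,4^n)$ and start the chain at $y\in B$. By \eqref{range}, the ball $B(\xi_n,4^{n+1})$ from which $\xi_{n+1}$ is drawn contains $B$. By doubling, its measure is $\lesssim m(B)$. Hence
\begin{align*}
\frac1{m(B)}\int_B|f_n(y)-u_{n+1}(z)|\,dm(z)
&\le\E_y\,\frac1{m(B)}\int_B|u_n(\xi_n)-u_{n+1}(z)|\,dm(z)\\
&\lesssim\E_y|u_n(\xi_n)-u_{n+1}(\xi_{n+1})|=h_{n+1}(y).
\end{align*}
This applies also with $x$ in place of $y$, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}\,\textup{(i)} for $p\ge2$]
Let $r\in I_n$ with $n\le N$. By \eqref{telescope},
\[
A'_rf(x)=f_n(x)+E_r(x)+R_r(x),\qquad E_r(x)=A'_r\big(f_n-f_n(x)\big)(x),
\]
where $R_r$ is given by \eqref{remainder}. By \eqref{oneblock} and Lemma~\ref{walk}(ii),
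\[
[E(x)]_n^2\lesssim\big(h_{n+1}(x)+A'_{4^n}h_{n+1}(x)\big)^2\lesssim h_{n+1}(x)^2+A'_{4^{n+1}}(h_{n+1}^2)(x).
\]
Apply \eqref{blocks} to $E$, and Lemmas~\ref{walk}(i) and~\ref{key} to $R$. Since $W\le V_2$, and since repeating the terms of a sequence does not increase $W$, we obtain
\[
W(A'_rf:1\le r<4^N)\lesssim W(f_n:1\le n\le N)+\Big(\sum_kh_k^2\Big)^{1/2}+S(h)
\]
almost everywhere. The result follows from \eqref{frommart} and Lemma~\ref{square}.
\end{proof}

\section{Weak type $(1,1)$ estimates}\label{S4}

We use a variant of the Calder\'on--Zygmund decomposition in which every point spreads its mass over a ball of its own. The good part is estimated by the familiar $TT^*$ argument for maximal averages; compare \cite[Section 2]{LMWW26}.

\begin{lemma}\label{CZ}
Let $f\in L^1(G,m)$ and $\gamma>0$ satisfy $\|f\|_1<\gamma\,m(G)$. Then $f=g+\sum_{k\ge1}b_k$ in $L^1$, and there are functions $h_k\ge0$ such that:
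\begin{enumerate}
\item[(i)] $\|g\|_2^2+\sum_k\|h_k\|_2^2\lesssim\gamma\|f\|_1$;
\item[(ii)] $b_k$ cancels at scale $4^k$ with majorant $h_k$;
\item[(iii)] $A'_rb_k(x)=0$ whenever $r\in I_n$, $k>n$ and $\cM f(x)\le c_0\gamma$, where $c_0>0$ depends only on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $y$ we have $A'_r|f|(y)\le\|f\|_1/v(y,r)<\gamma$ when $r$ is large. So we may define
\[
\kappa(y)=\min\{k\ge1:A'_{4^{k+1}}|f|(y)\le\gamma\},\qquad
B^y=B(y,4^{\kappa(y)}),\qquad\phi_y=\frac{\one_{B^y}}{m(B^y)}.
\]
Let $\Omega_k=\{\kappa=k\}$ and set
\[
g=\int_Gf(y)\phi_y\,dm(y),\quad
b_k=f\one_{\Omega_k}-\int_{\Omega_k}f(y)\phi_y\,dm(y),\quad
h_k=2\int_{\Omega_k}|f(y)|\phi_y\,dm(y).
\]
Then $\sum_k\|b_k\|_1\le2\|f\|_1$ and $f=g+\sum_kb_k$.

(i) Both $|g|$ and $(\sum_kh_k^2)^{1/2}$ are at most $H=\sum_kh_k$. If $\kappa(z)\le\kappa(y)$, then $\langle\phi_y,\phi_z\rangle$ is at most $1/m(B^y)$, and it vanishes unless $d(y,z)\le2\cdot4^{\kappa(y)}$. By symmetry and doubling,
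\begin{align*}
\|H\|_2^2&\le8\iint_{\kappa(z)\le\kappa(y)}|f(y)||f(z)|\langle\phi_y,\phi_z\rangle\,dm(z)\,dm(y)\\
&\lesssim\int_G|f(y)|\,A'_{4^{\kappa(y)+1}}|f|(y)\,dm(y)\le\gamma\|f\|_1.
\end{align*}

(ii) Let $B=B(x,r)$ and $y\in\Omega_k$. If $B^y$ meets $B$, then it lies in $B(x,r+2\cdot4^k)$. If it meets both $B$ and $G\setminus B$, then it lies in $\Sigma(x,r,2\cdot4^k)$. Consequently
\[
\one_B(y)+\int_B\phi_y\,dm\le2\int_{B(x,r+2\cdot4^k)}\phi_y\,dm,\qquad
\Big|\one_B(y)-\int_B\phi_y\,dm\Big|\le\int_{\Sigma(x,r,2\cdot4^k)}\phi_y\,dm.
\]
Multiplying by $|f(y)|$ and integrating over $\Omega_k$ gives \eqref{cancel}.

(iii) Suppose that $A'_rb_k(x)\ne0$, where $r\in I_n$ and $k>n$. Then $B^y$ meets $B(x,r)$ for some $y\in\Omega_k$, and so $B^y\subseteq B(x,4^{k+1})$. Since $k\ge2$, the minimality of $\kappa(y)$ shows that the average of $|f|$ over $B^y$ exceeds $\gamma$. By doubling, $\cM f(x)>c_0\gamma$.
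\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main1}]
Assertion (ii) is trivial if $\gamma\,m(G)\le\|f\|_1$. Otherwise apply Lemma~\ref{CZ}. On the set $\{\cM f\le c_0\gamma\}$ we have $A'_rf=A'_rg+R_r$ for all $r\ge1$, with $R_r$ as in \eqref{remainder}. By Lemma~\ref{key}, $W(\bA'f)\lesssim W(\bA'g)+S(h)$ on this set. The maximal theorem, the case $p=2$ proved above and Lemma~\ref{square} now give
\begin{align*}
m\big(\{W(\bA'f)>\gamma\}\big)
&\lesssim m\big(\{\cM f>c_0\gamma\}\big)+\gamma^{-2}\big(\|W(\bA'g)\|_2^2+\|S(h)\|_2^2\big)\\
&\lesssim\gamma^{-1}\|f\|_1+\gamma^{-2}\Big(\|g\|_2^2+\sum_k\|h_k\|_2^2\Big)\lesssim\gamma^{-1}\|f\|_1.
\end{align*}
This proves (ii). Since $f\mapsto W(\bA'f)$ is sublinear, Marcinkiewicz interpolation gives (i) for $1<p<2$.
\end{proof}

\section{Transference principles}\label{S5}

Let $G$ be as in Theorem~\ref{main2}. If $G$ is not second countable, products of Haar measures are understood as Radon products. By Proposition~\ref{word} below, $G$ satisfies \eqref{decay} with $r_0=1$, so Theorem~\ref{main1} applies. We follow Calder\'on's argument \cite{Cal68}.

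Fix positive integers $N$ and $L$, and put
\[
F_x(g)=\one_{B_{L+N}}(g)\,T_gf(x),\qquad\Phi_g(x)=W\big(T_gA_rf(x):r=1,\dots,N\big).
\]
We take $F$ jointly measurable in $(g,x)$. For a strongly continuous action this is possible because $g\mapsto T_gf$ belongs to $L^p(B_{L+N};L^p(X))$. For $g\in B_L$ and $r\le N$, left invariance gives
\[
T_gA_rf(x)=\frac1{m(B_r)}\int_{gB_r}T_{g'}f(x)\,dm(g')=A'_rF_x(g)
\]
for almost every $x$. Thus, for every $g\in B_L$,
\begin{equation}\label{transfer}
\Phi_g(x)\le W(\bA'F_x)(g)\qquad\text{for almost every }x.
\end{equation}
By monotone convergence it suffices to bound $\Phi_e$ uniformly in $N$. We shall let $L\to\infty$, and then $m(B_{L+N})/m(B_L)\to1$ by \eqref{decay}.

\subsection{Weak type inequalities}
\begin{proof}[Proof of the weak type bound in Theorem~\ref{main2}]
Here $\Phi_g=\Phi_e\circ\tau_{g^{-1}}$ has the same distribution as $\Phi_e$. By \eqref{transfer}, Fubini's theorem and Theorem~\ref{main1}(ii),
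\[
m(B_L)\,\mu(\{\Phi_e>\gamma\})\le\int_Xm\big(\{W(\bA'F_x)>\gamma\}\big)\,d\mu(x)\le\frac c\gamma\,m(B_{L+N})\|f\|_1.
\]
Divide by $m(B_L)$ and let $L\to\infty$.
\end{proof}

\subsection{Strong type inequalities}
\begin{proof}[Proof of the strong type bounds in Theorem~\ref{main2}]
Measure-preserving actions satisfy \eqref{regular} with $\Lambda=1$, so we treat both cases together. Like every seminorm on $\mathbb C^N$, $W$ has the form $W(a)=\sup_\ell|\ell(a)|$ for a countable family of linear forms $\ell$. Applying \eqref{regular} to $T_{g^{-1}}$ and the functions $\ell(T_gA_1f,\dots,T_gA_Nf)$ gives $\|\Phi_e\|_p\le\Lambda\|\Phi_g\|_p$. By \eqref{transfer}, Fubini's theorem and Theorem~\ref{main1}(i),
\begin{align*}
m(B_L)\|\Phi_e\|_p^p&\le\Lambda^p\int_X\|W(\bA'F_x)\|_{L^p(G)}^p\,d\mu(x)\\
&\le c_p^p\Lambda^p\int_{B_{L+N}}\|T_gf\|_p^p\,dm(g)\le c_p^p\Lambda^{2p}\,m(B_{L+N})\|f\|_p^p.
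\end{align*}
Again divide by $m(B_L)$ and let $L\to\infty$.
\end{proof}

\begin{remark}
Regular actions force the supremum over $\lambda$ inside the norm. Given $w:\mathbb Z\to(0,\infty)$, let $\mu(\{x\})=w(x)^{-p}$ and $T_nf(x)=w(x)f(x+n)/w(x+n)$. This action of $\mathbb Z$ is regular with $\Lambda=1$. For $f=wF$ we have $\|f\|_{L^p(\mu)}=\|F\|_{\ell^p}$ and
\[
\big\|\sqrt{\cN_1(\bA f)}\big\|_{L^p(\mu)}^p=\sum_{x\in\mathbb Z}\Big(w(x)^{-1}\sqrt{\cN_{1/w(x)}(\bA'F(x))}\Big)^p.
\]
As $w$ is arbitrary, any jump inequality for regular actions with a constant depending only on $p$ and $\Lambda$ implies an $\ell^p$ bound for $\sup_\lambda\lambda\sqrt{\cN_\lambda(\bA'F)}$.
\end{remark}

\section{Annular decay property}\label{S6}

Let $G$ and $V$ be as in Theorem~\ref{main2}. There are $C_V\ge1$ and $D_G\ge0$ such that
\begin{equation}\label{growth}
C_V^{-1}n^{D_G}\le m(V^n)\le C_Vn^{D_G},\qquad n\ge1;
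\end{equation}
see e.g.\ \cite[Theorem 1.1]{Bre14}. We need only the consequence that $m(B_{4r})\le C\,m(B_r)$ for all $r\ge1$ and some $C\ge1$. The argument below is due to Colding and Minicozzi \cite{CM98}, Buckley \cite{Buc99} and Tessera \cite{Tes07}.

\begin{prop}\label{word}
The word metric on $G$ satisfies \eqref{decay} with $r_0=1$.
\end{prop}

\begin{proof}
By left invariance we may take $x=e$. For integers $1\le t\le L$, put $\Delta(t)=m(B_L\setminus B_{L-t})$. Suppose that $4t\le L$, and let $Z$ be a maximal subset of the sphere $\{z:d(e,z)=L-2t\}$ whose points are more than $2t$ apart. The balls $B(z,t)$, $z\in Z$, are disjoint and lie in $B_{L-t}\setminus B_{L-4t}$. Truncating a shortest word shows that each point of $B_L\setminus B_{L-t}$ is within $2t$ of the sphere, and hence within $4t$ of $Z$. Therefore
\[
\Delta(t)\le\#Z\cdot m(B_{4t})\le C\,\#Z\cdot m(B_t)\le C\big(\Delta(4t)-\Delta(t)\big).
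\]
Thus $\Delta(t)\le4^{-\epsilon}\Delta(4t)$, where $\epsilon\in(0,1)$ is defined by $4^{-\epsilon}=C/(C+1)$. Iterating $\lfloor\log_4(L/t)\rfloor$ times, we obtain
\[
\Delta(t)\le(4t/L)^\epsilon m(B_L),\qquad1\le t\le L.
\]
Given real numbers $1\le s\le r$, take $L=\lfloor r+s\rfloor\in[r,2r]$ and $t=L-\lfloor r\rfloor\in[1,2s]$. Then $m(B_{r+s})-m(B_r)=\Delta(t)\le8C(s/r)^\epsilon m(B_r)$.
\end{proof}

This completes the proof of Theorem~\ref{main2}.

\end{document}
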